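\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
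\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The Colmez conjecture with prescribed ramification]{A short proof of the Colmez conjecture for families of non-abelian CM fields with prescribed ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barquero-Sanchez and Masri deduced from the averaged Colmez formula that every totally real field $F$ of degree at least $3$ has infinitely many non-abelian CM extensions which satisfy the Colmez conjecture and have prescribed ramification away from one varying prime $\fq$. We give a short proof of their theorem. The Galois theory is reduced to one valuation inequality at $\fq$, and a single quadratic polynomial controls all of the splitting conditions.

The argument needs no auxiliary split prime, puts no restriction on the prescribed primes, and applies to $F$ of any degree at least $2$. It also recovers the Colmez conjecture for Weyl CM fields.

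As in the original work, the external inputs are the averaged formula of Andreatta-Goren-Howard-Madapusi Pera and Yuan-Zhang, and the prime ideal theorem for ray classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the Chowla-Selberg formula to the Colmez conjecture}
The Chowla-Selberg formula \cite{CS67} can be read as an evaluation of the Faltings height of a CM elliptic curve. To write it in a form which makes sense in every dimension, let $F$ be a totally real field of degree $n$, let $E/F$ be a CM extension with quadratic character $\chi_{E/F}$, and put
\begin{align}\label{CE}
C(E):=-\frac12\frac{L'(\chi_{E/F},0)}{L(\chi_{E/F},0)}-\frac14\log\left(\frac{|d_E|}{d_F}\right)-\frac n2\log(2\pi).
\end{align}
Here and below, $L$--functions have no archimedean factors, and $d_K$ and $K^s$ denote the discriminant and the Galois closure of a number field $K$. When $n=1$, the formula says that an elliptic curve with complex multiplication by $\OO_E$ has height $C(E)$.

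For general $n$, the height of an $n$-dimensional abelian variety with complex multiplication by $\OO_E$ may depend on its CM type. Colmez \cite{Col93} predicted its value in terms of Artin $L$--functions. We recall his conjecture in Section \ref{statement}.

\subsection{Previous work}
The conjecture holds for abelian $E/\Q$ by Colmez \cite{Col93} and Obus \cite{Obu13}, and Yang \cite{Yan10} obtained the first non-abelian cases, in degree $4$. Andreatta-Goren-Howard-Madapusi Pera \cite{AGHM18} and Yuan-Zhang \cite{YZ18} showed that, for every $E$, the mean of the heights over all CM types is $C(E)$.

Barquero-Sanchez and Masri \cite{BSM18} used this average to prove the conjecture whenever the Galois group permutes the CM types transitively; Fres\'an made similar use of it in low degree (see \cite{YY17}). Most of the work in \cite{BSM18} goes into producing such fields over a given $F$. Following ideas of Shimura \cite{Shi67, Shi70}, the authors force $E/F$ to ramify at exactly one prime above a completely split rational prime, and then compute the degrees of the reflex fields from the relative differents and discriminants of composita.

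The shortest proof that we can assemble from the literature keeps the construction of \cite[Section 7.2]{BSM18} and replaces the reflex computation by two other results. One is a lemma of Kl\"uners \cite[Lemma 4]{Klu12}, which obtains a transposition from the discriminant and uses blocks of imprimitivity to identify the Galois group as a full wreath product. The other is the theorem of Barquero-Sanchez, Masri and Thorne \cite[Theorem 1.13]{BSMT17} that CM fields with such a group satisfy the conjecture.

\subsection{Statement of the main results}
We prove the main theorem of \cite{BSM18} in the following stronger form. A prime of $F$ always means a nonzero prime ideal of $\OO_F$, and densities are taken with primes ordered by norm.

\begin{thmx}\label{A}
Let $F$ be a totally real field of degree $n\ge2$, and let $\cR$, $\cU_1$, $\cU_2$ be any pairwise disjoint finite sets of primes of $F$. There is a set $\cS$ of primes of $F$, none of them in $\cR\cup\cU_1\cup\cU_2$, with the following properties.
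\begin{itemize}
\item[(i)] The natural density of $\cS$ exists and is positive.
\item[(ii)] To each $\fq\in\cS$ there is attached a generator $\Delta_\fq\in\OO_F$ of the ideal $\fq\prod_{\fr\in\cR}\fr$.
\item[(iii)] $E_\fq:=F(\sqrt{\Delta_\fq})$ is a CM field, and $E_\fq/\Q$ is not Galois. The primes which ramify in $E_\fq/F$ are exactly those in $\cR\cup\{\fq\}$, while those in $\cU_1$ split and those in $\cU_2$ are inert.
\item[(iv)] Every CM type of $E_\fq$ satisfies the Colmez conjecture, with Faltings height $C(E_\fq)$.
\end{itemize}
\end{thmx}

\begin{remark}
In \cite[Theorem A]{BSM18} one has $n\ge3$ and an extra ramified prime $\fp$, lying over a rational prime $p$ which splits in $F^s$. The primes in $\cR$ may not divide $pd_{F^s}$, and those in $\cU_1\cup\cU_2$ may not divide $2pd_{F^s}$. That statement is obtained by applying Theorem \ref{A} to $\cR\cup\{\fp\}$, $\cU_1$ and $\cU_2$.
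\end{remark}

A CM field $E$ of degree $2n$ is a \emph{Weyl CM field} if $\Gal(E^s/\Q)\cong\{\pm1\}^n\rtimes S_n$. The second main theorem of \cite{BSM18} will follow from a count of degrees.

\begin{thmx}\label{B}
Every Weyl CM field satisfies the Colmez conjecture.
\end{thmx}

\subsection{Outline of the proofs}
Write $E=F(\sqrt\Delta)$ with $\Delta\in\OO_F$, and let $\Delta_1,\dots,\Delta_n$ be the conjugates of $\Delta$. A CM type is a choice of sign for each $\sqrt{\Delta_i}$. All choices are Galois conjugate if no nonempty subproduct of $\Delta_1\cdots\Delta_n=N_{F/\Q}(\Delta)$ is a square in $F^s$. This is the case as soon as a rational prime unramified in $F^s$ divides $N_{F/\Q}(\Delta)$ exactly once, because each such subproduct then has valuation $1$ somewhere (Lemma \ref{norm}). Our main observation is that the varying prime $\fq$ already supplies such a rational prime, since almost all $\fq$ have prime norm.

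This simplifies both of the earlier routes. The prime $\fp$ disappears, together with the congruence conditions at $p$ and $d_{F^s}$. The Galois group need not be identified, and we use no reflex fields, differents or permutation group theory. The local conditions that remain are read off from the reductions of one polynomial $x^2-x+t$, at even and odd primes alike, so completions and higher unit groups are not needed either (Proposition \ref{construction}). Finally, we apply the averaged formula directly to the Galois conjugates of one abelian variety (Proposition \ref{transitive}), where \cite{BSM18} passes through Colmez's linear height function on a Hecke algebra.

Several of the ingredients are known. The plan of combining transitivity with the average is that of \cite{BSM18}, and so is the choice of $\fq$ in a ray class, which is adapted there from \cite[Lemma 1.5]{Shi67}. Lemma \ref{norm} is a variant of Kl\"uners' lemma, proved here by the usual Kummer-theoretic test. The polynomial $x^2-x+t$ is the classical Artin-Schreier one. In Proposition \ref{transitive}, the Galois invariance of the height is standard (see \cite[Section 2]{YY17}), and the character identity appears in \cite[(9.3.1)]{AGHM18}.

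We prove all of these steps. Beyond textbook facts, we assume only Theorems \ref{average} and \ref{landau}, both of which are also assumed in \cite{BSM18}. The first is the averaged formula. It is deep, and we do not simplify its proof; note that part (iv) of Theorem \ref{A} implies it for the fields $E_\fq$.

\section{CM types and sign changes}\label{signs}

All number fields lie in $\Qbar\subset\C$. Let $F$ be totally real of degree $n$ and let $E=F(\sqrt\Delta)$, where $\Delta\in\OO_F$ is totally negative. Every CM extension of $F$ has this form. Let $\Delta_i$ be the image of $\Delta$ under the $i$-th embedding of $F$. That embedding has two complex conjugate extensions to $E$, given by $\sqrt\Delta\mapsto\pm\sqrt{\Delta_i}$. A \emph{CM type} is a set consisting of one embedding from each of these $n$ pairs. The group $G:=\Gal(E^s/\Q)$ acts by composition on the set $\Phi(E)$ of all $2^n$ CM types.

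Since $E^s=F^s(\sqrt{\Delta_1},\dots,\sqrt{\Delta_n})$, the action on these square roots gives an injective homomorphism
\begin{align}\label{signmap}
\Gal(E^s/F^s)\hookrightarrow\{\pm1\}^n.
\end{align}
If $[E^s:F^s]=2^n$, then every change of signs is induced by an automorphism which fixes all the embeddings of $F$. Hence
\begin{align}\label{maximal}
[E^s:F^s]=2^n\quad\Longrightarrow\quad\text{$G$ is transitive on $\Phi(E)$.}
\end{align}

\section{The Colmez conjecture and its average}\label{statement}

An abelian variety $X/\Qbar$ of dimension $n$ has \emph{type} $(\OO_E,\Phi)$ if $\OO_E$ acts on $X$ and the induced action on $\operatorname{Lie}(X)$ is the direct sum of the embeddings in $\Phi$. Choose a number field $K$ over which $X$ has a model with good reduction everywhere, and so large that the invariant $n$-forms on the N\'eron model form a free $\OO_K$-module, with generator $\omega$. The \emph{Faltings height}
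\begin{align}\label{height}
\hF(X):=-\frac1{2[K:\Q]}\sum_{\iota:K\hookrightarrow\C}\log\left|\int_{X^\iota(\C)}\omega^\iota\wedge\overline{\omega^\iota}\right|
\end{align}
is independent of these choices.

For $\Phi\in\Phi(E)$ and $g\in G$, put
\begin{align*}
A_{E,\Phi}(g):=\#(\Phi\cap g\Phi),\qquad A^0_{E,\Phi}(g):=\frac1{\#G}\sum_{\tau\in G}A_{E,\Phi}(\tau^{-1}g\tau).
\end{align*}
This agrees with the definition $A_{E,\Phi}=[E:\Q]\,\Phi*\Phi^\vee$ in \cite[Section 3]{BSM18}, because the value of that convolution at $g$ is the proportion of $h\in G$ with $h|_E\in\Phi\cap g\Phi$. If a class function on $G$ is expanded in irreducible characters as $f=\sum a_\chi\chi$, put
\begin{align*}
Z(f,s):=\sum_\chi a_\chi\frac{L'(\chi,s)}{L(\chi,s)},\qquad \mu_{\mathrm{Art}}(f):=\sum_\chi a_\chi\log\mathfrak f_\chi,
\end{align*}
where $L(\chi,s)$ is the Artin $L$--function and $\mathfrak f_\chi$ is the Artin conductor.

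\begin{conjecture}[Colmez \cite{Col93}]\label{conj}
For every $\Phi\in\Phi(E)$ and every $X$ of type $(\OO_E,\Phi)$,
\begin{align}\label{colmez}
\hF(X)=-Z(A^0_{E,\Phi},0)-\frac12\mu_{\mathrm{Art}}(A^0_{E,\Phi}).
\end{align}
\end{conjecture}

We use the averaged formula with the normalization of \cite[Theorem A]{AGHM18}.

\begin{theorem}[\cite{AGHM18}, \cite{YZ18}]\label{average}
Let $E$ be a CM field of degree $2n$. For each $\Psi\in\Phi(E)$, let $X_\Psi$ be any abelian variety of type $(\OO_E,\Psi)$. Then, with $C(E)$ as in \eqref{CE},
\begin{align*}
\frac1{2^n}\sum_{\Psi\in\Phi(E)}\hF(X_\Psi)=C(E).
\end{align*}
\end{theorem}

\section{Transitivity on CM types and the Colmez conjecture}

\begin{proposition}\label{transitive}
If $G$ is transitive on $\Phi(E)$, then both sides of \eqref{colmez} equal $C(E)$ for all $\Phi$ and $X$. In particular, Conjecture \ref{conj} holds for $E$.
\end{proposition}

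\begin{proof}
For $\tau\in\Gal(\Qbar/\Q)$, the conjugate $X^\tau$ has type $(\OO_E,\tau\Phi)$. It has the same height as $X$, since replacing $(X,K,\omega)$ by $(X^\tau,\tau K,\omega^\tau)$ permutes the terms of \eqref{height}. By transitivity, every $X_\Psi$ in Theorem \ref{average} can be taken to be a conjugate of $X$. Therefore $\hF(X)=C(E)$.

Next, $A_{E,\Phi}(\tau^{-1}g\tau)=A_{E,\tau\Phi}(g)$. So, again by transitivity, $A^0_{E,\Phi}(g)$ is the mean of $\#(\Psi\cap g\Psi)$ over all $\Psi\in\Phi(E)$. For an embedding $\sigma$ of $E$, the proportion of CM types containing both $\sigma$ and $g\sigma$ is $1/2$ if $g\sigma=\sigma$, is $0$ if $g\sigma=\overline\sigma$, and is $1/4$ otherwise. Let $\pi_E(g)$ and $\pi_F(g)$ count the embeddings of $E$ and of $F$ fixed by $g$. The first case occurs for $\pi_E(g)$ embeddings $\sigma$, and the last for $2n-2\pi_F(g)$. Summing over $\sigma$ gives
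\begin{align*}
A^0_{E,\Phi}=\frac12(\pi_E-\pi_F)+\frac n2.
\end{align*}
The permutation characters $\pi_E$, $\pi_F$, $1$ have $L$--functions $\zeta_E$, $\zeta_F$, $\zeta$ and conductors $|d_E|$, $d_F$, $1$ (see \cite[Chapter VII, Sections 10--11]{Neu99}). Since $\zeta_E(s)/\zeta_F(s)=L(\chi_{E/F},s)$ and $\zeta'(0)/\zeta(0)=\log(2\pi)$, the right side of \eqref{colmez} is also $C(E)$.
\end{proof}

\section{CM fields with Galois closure of maximal degree}

\subsection{Primes in ray classes}
We write $v_\fu$ for the normalized valuation at a prime $\fu$, and $N\fa$ for the absolute norm of an ideal $\fa$. The prime ideal theorem for narrow ray classes has the following consequence.

\begin{theorem}[Landau \cite{Lan18}]\label{landau}
Let $\fm$ be a nonzero ideal of $\OO_F$ and let $\fn$ be a fractional ideal prime to $\fm$. Consider the primes of the form $\fq=b\fn$, where $b\in F$ is totally positive and $v_\fu(b-1)\ge v_\fu(\fm)$ for all $\fu\mid\fm$. These primes have a natural density, and it is positive.
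\end{theorem}

\subsection{Prescribing the ramified, split and inert primes}

\begin{proposition}\label{construction}
Let $\cR,\cU_1,\cU_2$ be pairwise disjoint finite sets of primes of $F$, and put $\fa:=\prod_{\fr\in\cR}\fr$. For all $\fq$ in a set $\cS_0$ of primes which has positive natural density and is disjoint from $\cR\cup\cU_1\cup\cU_2$, the ideal $\fq\fa$ has a totally negative generator $\Delta_\fq$ with the following property. In $F(\sqrt{\Delta_\fq})/F$ the primes in $\cU_1$ split, those in $\cU_2$ are inert, and the ramified primes are exactly those dividing $\fq\fa$.
\end{proposition}

\begin{proof}
After enlarging $\cU_1$, we may assume that every prime above $2$ lies in $\cR$ or in $\cU:=\cU_1\cup\cU_2$. Put $\fm:=\prod_{\fu\in\cU}\fu^{1+v_\fu(4)}$.

On a finite field the map $x\mapsto x-x^2$ vanishes at both $0$ and $1$, so it is not surjective. By the Chinese remainder theorem, there is therefore a $t\in\OO_F$ such that the reduction of $x^2-x+t$ is $x(x-1)$ at each $\fu\in\cU_1$ and is irreducible at each $\fu\in\cU_2$. These reductions are separable, so the discriminant $a:=1-4t$ is prime to $\fm$. Adding to $t$ a large positive multiple of $N\fm$, we make $a$ totally negative.

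Let $\cS_0$ consist of the primes $\fq=ba\fa^{-1}$ given by Theorem \ref{landau} for $\fn=a\fa^{-1}$, with those in $\cR$ removed. They are prime to $\fm$, so none lies in $\cU$. The element $\Delta_\fq:=ab$ is a totally negative generator of $\fq\fa$.

The extension $F(\sqrt{\Delta_\fq})/F$ is generated by a root of $x^2-x+t'$, where
\begin{align*}
t':=\frac{1-\Delta_\fq}4=t-a\,\frac{b-1}4.
\end{align*}
For $\fu\in\cU$ we have $v_\fu(t'-t)\ge1$ by the choice of $\fm$. Thus $x^2-x+t'$ is $\fu$-integral and has the same separable reduction as $x^2-x+t$. Dedekind's factorization theorem \cite[Proposition I.8.3]{Neu99}, applied over the localization of $\OO_F$ at $\fu$, shows that $\fu$ splits if $\fu\in\cU_1$ and is inert if $\fu\in\cU_2$. The primes dividing $\fq\fa$ ramify, because $\Delta_\fq$ has valuation $1$ at each of them. Every remaining prime is prime to $2\Delta_\fq$, and so is unramified.
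\end{proof}

\subsection{A norm criterion for maximal degree}

\begin{lemma}\label{norm}
Let $E=F(\sqrt\Delta)$ be as in Section \ref{signs}. If some prime number $\ell\nmid d_{F^s}$ divides $N_{F/\Q}(\Delta)$ exactly once, then $[E^s:F^s]=2^n$.
\end{lemma}

\begin{proof}
Otherwise the image of \eqref{signmap} lies in the kernel of a nontrivial character of $\{\pm1\}^n$. This means that $\Gal(E^s/F^s)$ fixes $\prod_{i\in I}\sqrt{\Delta_i}$ for some nonempty $I\subseteq\{1,\dots,n\}$, so $P:=\prod_{i\in I}\Delta_i$ is a square in $F^s$. The norm of $P$ from $F^s$ to $\Q$ is a positive power of $N_{F/\Q}(\Delta)$, so some prime $\fL$ of $F^s$ above $\ell$ divides $P$. Since the $\Delta_i$ are integral and $\ell$ is unramified in $F^s$,
\begin{align*}
1\le v_\fL(P)\le v_\fL(\Delta_1\cdots\Delta_n)=v_\fL\big(N_{F/\Q}(\Delta)\big)=1.
\end{align*}
But a square has even valuation.
\end{proof}

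\section{Proof of Theorem \ref{A}}

Take $\fa$, $\cS_0$ and $\Delta_\fq$ from Proposition \ref{construction}, and define
\begin{align*}
\cS:=\{\fq\in\cS_0 \mid \text{$N\fq$ is a prime number not dividing $d_{F^s}N\fa$}\}.
\end{align*}
The number of primes of $F$ of norm at most $B$ is asymptotic to $B/\log B$, and at most $n\sqrt B$ of them have composite norm. Hence $\cS$ has the same density as $\cS_0$. This gives (i), (ii) and all of (iii) except the assertion that $E_\fq/\Q$ is not Galois.

For $\fq\in\cS$, the prime number $\ell=N\fq$ divides $N_{F/\Q}(\Delta_\fq)=\pm\ell N\fa$ exactly once. So $[E_\fq^s:F^s]=2^n$ by Lemma \ref{norm}. As $n\ge2$, we get $[E_\fq^s:\Q]\ge2^nn>2n=[E_\fq:\Q]$, which completes (iii). Part (iv) follows from \eqref{maximal} and Proposition \ref{transitive}. \qed

\begin{remark}
Like the construction in \cite{BSM18}, this one is effective. One finds $t$ by a search in finitely many residue fields. A computation in the narrow ray class group modulo $\fm$ then decides whether a given $\fq$ lies in $\cS_0$ and, if so, produces $b$ and $\Delta_\fq=(1-4t)b$. Lemma \ref{norm} also applies, with $\ell=p$, to each of the particular fields constructed in \cite[Theorem A]{BSM18}.
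\end{remark}

\section{Weyl CM fields and the proof of Theorem \ref{B}}

If $E$ is a Weyl CM field of degree $2n$, then $[E^s:\Q]=2^nn!$, while $[F^s:\Q]\le n!$. So $[E^s:F^s]\ge2^n$, and equality holds by \eqref{signmap}. Now apply \eqref{maximal} and Proposition \ref{transitive}. \qed

\end{document}
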